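\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cI}{{\cal I}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\bar m}

\title{Supersymmetric $AdS_5$ black holes with arbitrarily squashed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each three-charge supersymmetric $AdS_5$ black hole of Gutowski and Reall is proved to belong to a family of supersymmetric black holes with the same near-horizon geometry, in which the three-sphere at infinity is squashed by an arbitrary amount. The solutions have a $C^1$ horizon and no closed timelike curves outside it. If the sphere at infinity is round or prolate then the solution is shown to be unique within the $SU(2)\times U(1)$ invariant ansatz, assuming only Lipschitz behaviour at the horizon.
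\end{abstract}

\section{Introduction}

The entropy of supersymmetric $AdS_5$ black holes can now be recovered from the superconformal index of the dual field theory on $R\times S^3$~\cite{index}. Supersymmetric partition functions are insensitive to many deformations of the background metric~\cite{cdfk}. One therefore expects the black holes to survive, with unchanged entropy, when the sphere at infinity is deformed to
\begin{equation}\label{berger}
 ds^2(S^3_v)=\tfrac14\left(\sigma_1^2+\sigma_2^2+v^2\sigma_3^2\right),\qquad v>0 .
\end{equation}
Whether they do is a global question about the supergravity equations.

For $v=1$ the solutions are known explicitly. Gutowski and Reall found them first in minimal gauged supergravity~\cite{gr1} and then in theories with vector multiplets~\cite{gr2}. In the $U(1)^3$ theory, which oxidizes to type IIB supergravity on $S^5$~\cite{cvetic}, their solutions have three parameters $\mu_I$. A second angular momentum was added in~\cite{cclp,klr}.

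For $v\neq1$ the evidence has been numerical, and confined to special horizons. Following the construction of a squashed soliton by Cassani and Martelli~\cite{cm}, Bl\'azquez-Salcedo, Kunz, Navarro-L\'erida and Radu~\cite{bknr} found squashed supersymmetric black holes of the minimal theory, all having one particular horizon. Cassani and Papini~\cite{cp} obtained a one-parameter family of horizons by including vector multiplets. Bombini and Papini~\cite{bp} enlarged this to a two-parameter family in the $U(1)^3$ theory, and pointed out that solutions with the general three-parameter horizon were still missing.

There are also uniqueness theorems. With $SU(2)$ symmetry in the minimal theory~\cite{lo}, or $SU(2)\times U(1)$ symmetry in the $U(1)^3$ theory~\cite{lno}, a spherical horizon that is \emph{analytic} must belong to a Gutowski--Reall solution or its near-horizon geometry. These theorems make no asymptotic assumption. Analyticity is still required for this symmetry class in the recent work~\cite{ov}. The numerical solutions escape because their horizons are $C^1$ but not $C^2$~\cite{lo}. Limited differentiability of this kind is common for extremal horizons in AdS~\cite{hks}.

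The purpose of this paper is to construct the squashed black holes for all horizons and all squashings, without numerical work. We use the $SU(2)\times U(1)$ invariant ansatz of~\cite{gr2} in the $U(1)^3$ theory. The term ``black hole'' is defined by conditions (B1)--(B3) of subsection~\ref{sec:theory}. For any $\mu_I$ that describe a Gutowski--Reall black hole, we shall prove the following.
\begin{enumerate}
\item[(i)] For every $v>0$ there is a supersymmetric black hole with the near-horizon geometry labelled by $\mu_I$ and conformal boundary $R\times S^3_v$. It has no closed timelike curves outside the horizon, and its fields have a $C^1$ extension through the horizon.
\item[(ii)] For $v\ge1$ it is the only such black hole. In particular, a black hole with a round boundary and a Lipschitz horizon is a Gutowski--Reall solution.
\item[(iii)] For $v\ne1$ the horizon is never $C^2$.
\end{enumerate}
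As in~\cite{cp,bp}, the squashing is accompanied by boundary gauge fields and, in general, scalar sources. These are determined by the solution and are not prescribed. We do not prove uniqueness for $v<1$.

In section~\ref{sec:susy} we reduce the supersymmetry conditions to a simple dynamical system in which the horizon is a fixed point. We describe its trajectories near the horizon and near infinity, and use the Raychaudhuri equation to control closed timelike curves. Section~\ref{sec:bh} contains the global analysis, which takes different forms for $v>1$ and $v<1$. The resulting solutions are described in subsection~\ref{sec:props}.

\section{Supersymmetric solutions of the $U(1)^3$ theory}\label{sec:susy}

\subsection{The equations and boundary conditions}\label{sec:theory}

We use the conventions of~\cite{gr2}, set the AdS radius to one, and fix the sense of rotation. The bosonic fields are the metric, three gauge fields $A^I$ and positive scalars $X^I$ with $X^1X^2X^3=1$. We write $X_I=1/(3X^I)$. Throughout, $(I,J,K)$ is a permutation of $(1,2,3)$ and repeated indices are not summed. For a triple $y_I$ we put
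\[
 \tr y=y_1+y_2+y_3,\qquad e_2(y)=y_1y_2+y_2y_3+y_3y_1,\qquad e_3(y)=y_1y_2y_3 .
\]

The ansatz is
\begin{align}
 ds^2&=f^2(dt+w\sigma_3)^2-f^{-1}\left[d\rho^2+a^2(\sigma_1^2+\sigma_2^2)+(2aa')^2\sigma_3^2\right],\nonumber\\
 A^I&=fX^I(dt+w\sigma_3)+U^I\sigma_3 .
\end{align}
Here $\sigma_i$ are the right-invariant one-forms on $SU(2)$, with $\sigma_3=d\phi+\cos\theta\,d\psi$. All functions depend only on $\rho$, and $a,a'>0$. By subsections 2.4 and 3.1 of~\cite{gr2}, the conditions for supersymmetry with Killing vector $V=\partial/\partial t$, together with all the field equations, reduce to
\begin{align}
 (a^2U^I)'&=12f^{-1}a^3a'(X_J+X_K), &
 f^{-1}\sum_I X_I(a^{-2}U^I)'&=-\tfrac23(a^{-2}w)',\nonumber\\
 \tr U&=-1+2aa''+4a'^2, &
 \left[a^3a'(f^{-1}X_I)'+\tfrac13a^2w+\tfrac16U^JU^K\right]'&=0 .\label{greqs}
\end{align}
The formula for $f$ given there follows from the two equations on the left. Any solution preserves at least two supersymmetries.

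Take $x=4a^2=e^s$ as the radial coordinate, let a dot denote $d/ds$, and define
\begin{equation}
 h=4a'^2,\qquad Y_I=3xf^{-1}X_I,\qquad P_I=2U^I,\qquad \Omega=-2xw .
\end{equation}
Equations~\eqref{greqs} become
\begin{align}
 \dot h+2h&=2+\tr P,\label{eh}\\
 \dot P_I+P_I&=Y_J+Y_K,\label{eP}\\
 h(\dot Y_I-Y_I)-\Omega+P_JP_K&=c_I,\label{eY}\\
 \dot\Omega-2\Omega&=e_2(Y)-\textstyle\sum_IY_IP_I,\label{eO}
\end{align}
where the $c_I$ are constants of integration. Let
\begin{equation}
 \Delta=(Y_1Y_2Y_3)^{1/3},\qquad \cI=h\Delta^3-\Omega^2 .
\end{equation}
Then $f=x/\Delta$, $X^I=\Delta/Y_I$, and
\begin{align}
 ds^2&=\frac{x^2h\Delta}{\cI}dt^2-\frac{\Delta\,dx^2}{4x^2h}-\frac\Delta4(\sigma_1^2+\sigma_2^2)-\frac{\cI}{4\Delta^2}\Big(\sigma_3+\frac{2x\Omega}{\cI}dt\Big)^2,\label{metric}\\
 A^I&=\frac{x}{Y_I}dt+\frac12\Big(P_I-\frac{\Omega}{Y_I}\Big)\sigma_3 .\label{gauge}
\end{align}
The orbits of $SU(2)$ have area $2\pi^2\sqrt\cI$. Solutions related by $x\to cx$, $t\to t/c$ will be identified.

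Write $\alpha_1=\tr\mu$, $\alpha_2=e_2(\mu)$, $\alpha_3=e_3(\mu)$ and $h_0=1+\alpha_1$. The Gutowski--Reall solution is
\begin{equation}\label{GR}
 h=h_0+x,\qquad Y_I=\mu_I+x,\qquad P_I=\mu_J+\mu_K+x,\qquad \Omega=\tfrac12\alpha_2+\alpha_1x+x^2,
\end{equation}
and has $\cI=\cI_0+(\alpha_2+\alpha_3)x+\alpha_1x^2+x^3$. It is a black hole when
\begin{equation}\label{mucond}
 \mu_I>0,\qquad \cI_0\equiv\alpha_3(1+\alpha_1)-\tfrac14\alpha_2^2>0 .
\end{equation}
We fix such $\mu_I$ from now on.

By a \emph{black hole with squashing $v$} we shall mean a solution on $0<x<\infty$ with the following properties.
\begin{enumerate}
\item[(B1)] $h$, $Y_I$ and $\cI$ are positive.
\item[(B2)] As $x\to0$, $Y_I=\mu_I+O(x)$, and $h$, $P_I$, $\Omega$ are bounded.
\item[(B3)] As $x\to\infty$, $h/x$ has a finite positive limit, $Y_I/h\to1$ and $\cI/h^3\to v^2>0$.
\end{enumerate}
Condition (B1) says that the fields are regular and the $SU(2)$ orbits are spacelike. By~\eqref{metric}, $t$ is then a time function, so there are no closed timelike curves.

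Since $f=x/\Delta$, a horizon can occur only at $x=0$. We shall see that $x$ is comparable to an affine parameter there. Condition (B2) thus asks that the scalars and $\Delta$ be Lipschitz at the horizon, that $g_{\phi\phi}$ and $A^I_\phi$ be bounded, and that $g(V,\partial_\phi)=O(x)$. This is weaker than $C^1$ regularity. Condition (B3) makes the conformal boundary $R\times S^3_v$, as shown in~\eqref{asym} below.

\subsection{Reduction to a dynamical system}

Suppose that (B2) holds. Integrating \eqref{eP}, \eqref{eh} and \eqref{eO} in turn shows that $P_I$, $h$ and $\Omega$ differ by $O(x)$ from the values of~\eqref{GR} at $x=0$. Equation~\eqref{eY} then shows that $\dot Y_I$ has a limit as $s\to-\infty$. This limit must vanish because $Y_I$ is bounded. Hence
\begin{equation}\label{cI}
 c_I=\mu_J\mu_K-\mu_I-\tfrac12\alpha_2 .
\end{equation}
It is convenient to set
\begin{equation}
 \bm_I=1+\mu_I>1,\qquad q_I=\bm_J\bm_K,\qquad S=\tr q>3,
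\end{equation}
so that $c_I=q_I-\frac12(S-1)$ and $h_0=\tr\bm-2$.

We now replace $(P_I,Y_I,\Omega)$ by new variables $(m_I,\beta_I,\Theta)$, defined by
\begin{equation}\label{change}
 P_I=h-m_I,\qquad Y_I=\kappa+M_I,\qquad \Omega=h\kappa+\Theta+\tfrac12(S-1),
\end{equation}
with the abbreviations
\begin{equation}
 k=h+2-\tr m,\qquad \kappa=k-1-\tr\beta,\qquad M_I=m_I+\beta_J+\beta_K .
\end{equation}
This is invertible, since $Y_I=h+1-m_J-m_K-\beta_I$.

Equation~\eqref{eh} becomes $\dot h=k$, and \eqref{eP} becomes $\dot m_I=\beta_J+\beta_K$. Using these, the left side of~\eqref{eY} equals $m_Jm_K-\Theta-h\dot\beta_I-\frac12(S-1)$. Using that equation too, the two sides of~\eqref{eO} equal $\dot\Theta+\Theta+{\cal R}$ and $e_2(\beta)+{\cal R}$, where ${\cal R}=k\kappa+h(2-k)+1-e_2(m)$. The full set of equations is therefore equivalent to
\begin{equation}\label{sys}
 \dot m_I=\beta_J+\beta_K,\qquad h\dot\beta_I=m_Jm_K-q_I-\Theta,\qquad \dot\Theta=e_2(\beta)-\Theta,\qquad \dot h=h+2-\tr m .
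\end{equation}
By a trajectory we mean a maximal solution of~\eqref{sys} in the region $h>0$. The solution~\eqref{GR} is the trajectory with $m_I=\bm_I$ and $\beta_I=\Theta=0$.

Two consequences of~\eqref{sys} will be used repeatedly:
\begin{equation}\label{conseq}
 \dot k=k-2\tr\beta,\qquad h\ddot m_I=m_I(m_J+m_K)-\bm_I(\bm_J+\bm_K)-2\Theta .
\end{equation}
Also, since $\kappa+\tr M=h+1+\tr\beta$, equation~\eqref{change} gives
\begin{equation}\label{Iformula}
 \cI=h\left[(1+\tr\beta)\kappa^2+\big(e_2(M)+1-S-2\Theta\big)\kappa+e_3(M)\right]-\left(\Theta+\tfrac12(S-1)\right)^2 .
\end{equation}

\subsection{The horizon}\label{sec:hor}

We have seen that (B2) holds precisely when the trajectory lies within $O(e^s)$ of the fixed point $(m,\beta,\Theta,h)=(\bm,0,0,h_0)$ as $s\to-\infty$. On such a trajectory
\begin{equation}\label{Theta}
 \Theta(s)=\int_{-\infty}^se^{s'-s}e_2(\beta(s'))\,ds' .
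\end{equation}

The exponents of the linearization at the fixed point are $\pm1$ and $\pm\sqrt{\Lambda/h_0}$, where $\Lambda$ runs over the eigenvalues of the matrix
\[
 \cM_{II}=\bm_J+\bm_K,\qquad \cM_{IJ}=\bm_I .
\]
This matrix is similar to the sum of ${\rm diag}(\tr\bm-2\bm_I)$ and a positive symmetric matrix of rank one. The diagonal entries here are less than $h_0$. By interlacing, so are the two smaller eigenvalues of $\cM$.

Write the largest eigenvalue as $h_0\lambda^2$. By the Perron--Frobenius theorem it has an eigenvector with components $\xi_I>0$. The identity $\sum_I\cM_{IL}/\bm_I=(\tr\bm+\bm_L)/\bm_L$ shows that $h_0\lambda^2$ is a weighted average of the three numbers $\tr\bm+\bm_L$. These lie strictly between $h_0$ and $4h_0$, so
\begin{equation}
 1<\lambda<2 .
\end{equation}

Thus $1$ and $\lambda$ are the only exponents with real part at least one. The trajectories obeying (B2) fill out the corresponding two-dimensional strong unstable manifold~\cite{hps}. No combination $j+l\lambda$, with integers $j,l\ge0$ and $j+l\ge2$, is an exponent. Under this non-resonance condition the manifold has an analytic parametrization in which the flow is linear~\cite{cfl}. Near $x=0$ the trajectories are therefore convergent power series in $\eta x$ and $\eps x^\lambda$, where $\eta$ and $\eps$ are arbitrary constants:
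\begin{align}
 m_I&=\bm_I+\eps x^\lambda\left[\xi_I+O(x)\right], &
 \beta_I&=\eps x^\lambda\left[\frac{\bm_J\xi_K+\bm_K\xi_J}{\lambda h_0}+O(x)\right],\nonumber\\
 \Theta&=O(\eps^2x^{2\lambda}), &
 h&=h_0+\eta x-\eps x^\lambda\left[\frac{\tr\xi}{\lambda-1}+O(x)\right].\label{series}
\end{align}
Rescaling $x$ acts by $(\eta,\eps)\to(c\eta,c^\lambda\eps)$. The Gutowski--Reall solution is $(\eta,\eps)=(1,0)$.

Introduce ingoing coordinates by
\[
 dt=dT-\frac{\sqrt\cI}{2x^2h}dx,\qquad d\phi=d\tilde\phi+\frac{\Omega}{xh\sqrt\cI}dx,\qquad dr=\frac{\Delta}{2\sqrt\cI}dx,
\]
with $r=0$ at $x=0$. The metric takes the Gaussian null form
\begin{equation}\label{gnc}
 ds^2=\frac{x^2h\Delta}{\cI}dT^2-2\,dT\,dr-\frac\Delta4(\sigma_1^2+\sigma_2^2)-\frac{\cI}{4\Delta^2}\Big(\tilde\sigma_3+\frac{2x\Omega}{\cI}dT\Big)^2 ,
\end{equation}
so $r$ is an affine parameter on the radial null geodesics. After a gauge transformation, $A^I$ is given by~\eqref{gauge} with $(t,\phi)$ replaced by $(T,\tilde\phi)$.

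Extend the fields to small negative $x$ by setting $\eps=0$ there, which attaches the Gutowski--Reall interior. The extended fields are of class $C^{1,\lambda-1}$. They obey the field equations on both sides of $x=0$, and being $C^1$ they obey them weakly across it. The surface $x=0$ is a degenerate Killing horizon of $V$, with the same near-horizon geometry as~\eqref{GR}.

Since $Y_I=k+m_I-1-\beta_I$, the coefficient of $\eps x^\lambda$ in $Y_I$ is
\[
 -\frac{\lambda\tr\xi}{\lambda-1}+\xi_I-\frac{\bm_J\xi_K+\bm_K\xi_J}{\lambda h_0}<0 .
\]
For $\eps\ne0$, $\Delta$ therefore contains a non-zero multiple of $r^\lambda$. The tidal curvature $\Delta^{-1/2}\partial_r^2\Delta^{1/2}$, measured in a parallelly propagated frame, then diverges as $r^{\lambda-2}$. Hence the horizon is $C^2$ only if $\eps=0$.

\subsection{The conformal boundary}\label{sec:bdy}

We shall say that a trajectory \emph{reaches the boundary} if it exists for all $s$, $\beta$ is bounded, and $h\ge ce^s$ at large $s$ for some $c>0$. To study these trajectories, put $\zeta=h^{-1/4}$ and $y_I=\zeta m_I$. Then $k/h=1+2\zeta^4-\zeta^3\tr y$, and \eqref{sys} becomes the polynomial system
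\begin{align*}
 \dot\zeta&=-\frac k{4h}\zeta, & \dot y_I&=-\frac k{4h}y_I+\zeta(\beta_J+\beta_K),\\
 \dot\beta_I&=\zeta^2y_Jy_K-\zeta^4(q_I+\Theta), & \dot\Theta&=e_2(\beta)-\Theta .
\end{align*}
The set $\zeta=y_I=0$, $\Theta=e_2(\beta)$ is a manifold of fixed points, with transverse exponents $-\frac14$ and $-1$. A manifold of fixed points whose transverse exponents are all negative has an open basin of attraction. In this basin convergence is exponential and locally uniform, and the limit point depends continuously on the initial data~\cite{hps}.

If a trajectory reaches the boundary then $m=O(s)$ and $\Theta$ is bounded. So $\zeta$ and $y$ tend to zero, $\dot\beta$ is integrable, and the trajectory lies in the basin. Conversely, on any trajectory in the basin $k/h-1$ is integrable, so $h/x$ has a finite positive limit and the trajectory reaches the boundary.

The ratios $Y_I/h$ and $\cI/h^3$ are polynomials in the new variables. Evaluating them at the fixed points, using~\eqref{Iformula}, gives
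\begin{equation}\label{limits}
 \beta_I\to b_I,\qquad k/h\to1,\qquad Y_I/h\to1,\qquad \cI/h^3\to v^2\equiv1+\tr b .
\end{equation}
We conclude that reaching the boundary is an open condition on $(\eta,\eps)$, that the constants $b_I$ are continuous in $(\eta,\eps)$, and that the limits~\eqref{limits} are locally uniform. If $1+\tr b>0$ then (B3) holds.

\subsection{Closed timelike curves}\label{sec:ctc}

The remaining condition is (B1). We control it by the argument familiar from the area theorem~\cite{he}.

Consider any black hole. Its matter fields obey the null energy condition, because the scalars are positive. The null geodesics tangent to $\partial/\partial r$ are orthogonal to the $SU(2)$ orbits, whose area is proportional to $\sqrt\cI$. The Raychaudhuri equation therefore gives
\begin{equation}
 \partial_r^2\,\cI^{1/6}\le0 .
\end{equation}
A concave function that tends to $+\infty$ at the right end of its domain has positive slope everywhere, including at the left end. Near the horizon $\cI=\cI_0+(\alpha_2+\alpha_3)\eta x+O(x^\lambda)$. Hence every black hole has
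\begin{equation}\label{area}
 \eta>0,\qquad \cI\ge\cI_0\quad\hbox{for all }x>0 .
\end{equation}

Let $\cG$ be the set of $(\eta,\eps)$ whose trajectory reaches the boundary, has $1+\tr b>0$, and obeys (B1). Each point of $\cG$ is a black hole, and $(1,0)\in\cG$. The set $\cG$ is open. Indeed, (B1) persists near the horizon by~\eqref{series}, on compact intervals by continuous dependence, and near infinity by the uniformity of~\eqref{limits}.

Now take a point in the closure of $\cG$. By~\eqref{area} and continuous dependence, its trajectory has $hY_1Y_2Y_3\ge\cI\ge\cI_0$ wherever it is defined, so no $Y_I$ can change sign. We obtain:
\begin{enumerate}
\item[(C)] At any point of the closure of $\cG$, we have $\eta\ge0$, and $h$, $Y_I$, $\cI$ are positive along the whole trajectory. If this trajectory reaches the boundary with $1+\tr b>0$ then the point belongs to $\cG$.
\end{enumerate}
In other words, closed timelike curves cannot first appear at a finite radius as the parameters are varied.

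\section{Black hole solutions}\label{sec:bh}

\subsection{Derivation of the solutions with $v\ge1$}\label{sec:prolate}

In this subsection we take $\eps>0$ and scale $\eta$ to $1$. Write $p_I=\dot m_I=\beta_J+\beta_K$ and $G_I=h\dot\beta_I$. From~\eqref{sys},
\begin{equation}\label{Geq}
 \dot G_I+G_I=m_Jm_K-q_I+m_Jp_K+m_Kp_J-e_2(\beta),\qquad e_2(\beta)=p_Jp_K-\beta_I^2 .
\end{equation}

\paragraph{Positivity.}
Consider an interval $(-\infty,s_0]$ on which either $k\ge0$ or all $Y_I>0$. We claim that throughout it
\begin{equation}\label{cone}
 \beta_I>0,\qquad G_I>0,\qquad p_I<2m_I .
\end{equation}
By~\eqref{series} this is true near $s=-\infty$. While it remains true, we have $m_I>\bm_I$ and $\Theta>0$, and either hypothesis gives
\[
 h>m_J+m_K-1>\tfrac12(m_J+m_K) .
\]
Equation~\eqref{conseq} then gives $\dot p_I<2m_I$, so $(d/ds+2)(2m_I-p_I)>0$. This preserves the last inequality in~\eqref{cone}. That inequality implies $m_Jp_K+m_Kp_J>p_Jp_K$, so the right side of~\eqref{Geq} is positive. Hence $G_I$ stays positive and $\beta_I$ increases, which proves the claim.

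If $k\ge0$ on the interval then we have the stronger bounds
\begin{equation}\label{cone2}
 p_I<m_I,\qquad p_I<m_J+m_K .
\end{equation}
To see this, note from~\eqref{conseq} that
\[
 h(m_I-\dot p_I)>m_I(m_I-2)+\bm_I(\bm_J+\bm_K)>0 .
\]
Also $h>m_I$, so $\dot p_I<m_J+m_K$. The bounds~\eqref{cone2} now follow from
\[
 \Big(\frac d{ds}+1\Big)(m_I-p_I)=m_I-\dot p_I,\qquad
 \Big(\frac d{ds}+1\Big)(m_J+m_K-p_I)=m_J+m_K-\dot p_I+2\beta_I .
\]
In particular, the trajectory cannot cease to exist while $k\ge0$, since then $h\ge h_0$ and $m_I$ grows at most exponentially.

\paragraph{Monotonicity.}
Let $\delta$ denote the derivative with respect to $\eps$ at fixed $s$. Then
\begin{align*}
 \delta\dot m_I&=\delta\beta_J+\delta\beta_K,\qquad
 \delta\dot\beta_I=\frac{\delta G_I}h+\frac{G_I}{h^2}(-\delta h),\qquad
 -\delta\dot h=-\delta h+\tr\delta m,\\
 \delta\dot G_I&=-\delta G_I+(m_K+p_K)\delta m_J+(m_J+p_J)\delta m_K\\
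 &\quad+(m_J+m_K-p_I)\delta\beta_I+(m_J-p_J)\delta\beta_J+(m_K-p_K)\delta\beta_K .
\end{align*}
Regard this as a linear system for $(\delta m_I,\delta\beta_I,\delta G_I,-\delta h)$. While $k\ge0$, its off-diagonal coefficients are non-negative by \eqref{cone} and~\eqref{cone2}. Such a cooperative system preserves the positivity of all components~\cite{smith}, and by~\eqref{series} all components are positive near $s=-\infty$. So, while $k\ge0$,
\begin{equation}\label{mono}
 \delta\beta_I>0,\qquad \delta\dot\beta_I>0,\qquad \delta k=\delta h-\tr\delta m<0 .
\end{equation}

\paragraph{The range of $\eps$.}
Let $\cK$ be the set of $\eps\ge0$ for which $k>0$ for all $s$. It contains $0$. If $\eps\notin\cK$ then $k$ has a first zero, at which $\dot k=-2\tr\beta<0$. This is an open condition, so $\cK$ is closed. It is bounded because $k$ is negative near the horizon for $(\eta,\eps)=(0,1)$, and hence somewhere for all nearby parameters.

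Next, let $\eps_1\in\cK$ and fix $s_0$. The values $\eps\in(0,\eps_1]$ for which $k>0$ on $(-\infty,s_0]$ form a relatively open set. On the component containing $\eps_1$, equation~\eqref{mono} gives $k(\eps,s)\ge k(\eps_1,s)$. This component is therefore also relatively closed, and must be all of $(0,\eps_1]$. Thus $\cK=[0,\eps_+]$ for some $\eps_+$.

If a trajectory in $\cK$ reaches the boundary then all nearby trajectories also have $k>0$ everywhere, by the argument used to show that $\cG$ is open. So $\eps_+>0$, and the trajectory with $\eps=\eps_+$ does not reach the boundary.

For $\eps\in\cK$ we have $d(e^{-s}k)/ds=-e^{-s}\tr p\le0$, so $e^{-s}k$ has a limit $k_\infty\ge0$. This is also the limit of $h/x$. By~\eqref{mono}, $e^{-s}\delta k$ is negative and decreasing in $s$, so $k_\infty$ is strictly decreasing in $\eps$. In particular $k_\infty>0$ for $\eps<\eps_+$.

Suppose $k_\infty>0$. Then $h\ge k_\infty e^s$. The function $e^{-s}\tr p$ is integrable, so $m=o(e^s)$. Equation~\eqref{conseq} now gives $\ddot m_I\le o(1)\,m_I$, whence $m=O(e^{s/4})$. It follows that $0\le\dot\beta_I\le m_Jm_K/h=O(e^{-s/2})$, and the trajectory reaches the boundary. Consequently all $\eps<\eps_+$ reach the boundary, and $k_\infty=0$ at $\eps=\eps_+$.

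At $\eps=\eps_+$ the increasing function $\tr\beta$ is unbounded. If it were bounded, then so would be $\Theta$ and $k=\int_s^\infty e^{s-s'}\tr p\,ds'$. We would have $h=O(s)$, while each $m_I$ grows at least linearly. Equation~\eqref{sys} would then force $\dot\beta_I\to\infty$, a contradiction.

For $\eps<\eps_+$ we have $\tr b(\eps)\ge\tr\beta(\eps,s)$ for every $s$. Taking $\eps\to\eps_+$ and then $s\to\infty$ shows that $\tr b\to\infty$ as $\eps\to\eps_+$. Each $b_I$ is strictly increasing in $\eps$ by~\eqref{mono}. So $v^2=1+\tr b$ maps $[0,\eps_+)$ bijectively onto $[1,\infty)$.

By (C), the values of $\eps\in[0,\eps_+)$ that lie in $\cG$ form a relatively closed set. This set is also relatively open and contains $0$, so it is the whole interval. We have obtained a black hole for each $v\ge1$.

There are no other black holes with $\eps>0$. A black hole has $Y_I>0$, so \eqref{cone} holds for all $s$. If $k$ were ever to vanish then $\dot k=k-2\tr\beta$ would keep it negative afterwards. Then $h$ would decrease, contrary to (B3). So $\eps\in\cK$, and $\eps=\eps_+$ is excluded because there $h/x\to0$.

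\subsection{Derivation of the solutions with $v<1$}\label{sec:oblate}

For $\eps<0$ the $m_I$ decrease through zero, and the above positivity argument is not available. We shall use $\cI>0$ in its place, and prove:
\begin{enumerate}
\item[(D)] Suppose that $\eta\ge0$ and $\eps<0$, and that $h$, $Y_I$, $\cI$ are positive along the whole trajectory. Then the trajectory reaches the boundary, and $b_I<0$ for each $I$.
\end{enumerate}
Define
\[
 z_I=\bm_I-m_I,\qquad\gamma_I=-\beta_I,\qquad u_I=\dot z_I=\gamma_J+\gamma_K,\qquad Z=\tr z,\qquad\Gamma=\tr\gamma .
\]
Then $M_I=m_I-u_I$, $\kappa=k-1+\Gamma$, $h=h_0+k-Z$ and
\begin{equation}\label{neg}
 \dot Z=2\Gamma,\qquad \dot k=k+2\Gamma,\qquad h\dot\gamma_I=q_I-m_Jm_K+\Theta .
\end{equation}
All $\gamma_I$ are positive near $s=-\infty$.

\paragraph{Preliminary bounds.}
Consider an interval $(-\infty,s_0]$ on which all $\gamma_I$ are positive. There the $z_I$ are positive and increasing, and $\Theta>0$. By~\eqref{neg}, $\dot\gamma_I>0$ unless $m_J$ and $m_K$ are both negative. By~\eqref{conseq}, $\dot u_I>0$ if $m_I\ge0$. So $M_I$ decreases while $m_I\ge0$, and it is negative when $m_I<0$. Hence once $M_I\le0$ it remains so.

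We also have
\begin{equation}\label{kZ}
 \Gamma<Z,\qquad k\ge2Z,\qquad h\ge h_0+Z .
\end{equation}
The first of these holds near $s=-\infty$ because $\lambda<2$. While it holds, $(d/ds-1)(k-2Z)=2(Z-\Gamma)>0$. Since $e^{-s}(k-2Z)\to\eta\ge0$ as $s\to-\infty$, the other two inequalities follow. Moreover $e_2(\gamma)\le\Gamma^2/3$, so \eqref{Theta} gives $\Theta\le Z^2/3$. Using $\bm_J+\bm_K<2h_0$, we find
\[
 h\ddot Z=2\sum_Iz_I(\bm_J+\bm_K)-2e_2(z)+6\Theta<4h_0Z+2Z^2\le4hZ .
\]
Hence $(d/ds+2)(2Z-\dot Z)>0$, which preserves $\Gamma<Z$. In particular $h$ is increasing, and the trajectory cannot cease to exist while the $\gamma_I$ are positive and bounded.

\paragraph{The constraint from $\cI>0$.}
Let $s_1$ be the first value of $s$ at which two of the $M_I$ are non-positive. Before $s_1$, two of the $M_I$ are positive, so for those indices $0<u_I<m_I<\bm_I$. It follows that all the $\gamma_I$ are positive, increasing and bounded up to $s_1$. The $z_I$ are then convex and increasing, so $s_1$ is finite. Choose labels so that $M_1\le M_2=0\le M_3$ at $s_1$.

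From $s_1$ onwards, while the $\gamma_I$ stay positive, we have $M_1,M_2\le0$. Positivity of $Y_I=\kappa+M_I$ then gives $\kappa>|M_1|,|M_2|$. Positivity of~\eqref{Iformula} gives
\begin{equation}\label{key}
 \kappa(1-\Gamma)>S-1-e_2(M)-\frac{e_3(M)}\kappa .
\end{equation}
At $s_1$ the right side is positive. Since $\Gamma$ increases up to $s_1$, we learn that
\begin{equation}\label{early}
 \Gamma<1\qquad\hbox{for }s\le s_1 .
\end{equation}

Now define the increasing functions $n_I=2-m_J-m_K$, and put
\[
 E_I=h\gamma_I-\tfrac14\big(\max(n_I,0)\big)^2 .
\]
We shall show that for all $s$
\begin{equation}\label{boot}
 \Gamma<\tfrac32,\qquad E_I>0 .
\end{equation}
These inequalities hold near $s=-\infty$, and they imply $\gamma_I>0$. Suppose that they first fail at $s_*$. All $\gamma_I$ are still positive there. Indeed, if $n_I>0$ then this follows from $E_I\ge0$. If $n_I\le0$ then $m_J$ and $m_K$ have never both been negative, so $\gamma_I$ has always been increasing.

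\paragraph{The bound on $\Gamma$.}
Suppose $\Gamma=\frac32$ at $s_*$. Then $s_*>s_1$, $\kappa=k+\frac12$ and $\tr z+\tr u=Z+3$. Any non-positive $M_I$ obeys $|M_I|<z_I+u_I-1$.

If $M_3\ge0$, we use $\kappa>|M_1|$ to obtain
\[
 e_2(M)+e_3(M)/\kappa\le M_1M_2\le\tfrac14(Z+1)^2 .
\]
If $M_3<0$ then the same quantity is at most $e_2(M)\le\frac13Z^2$. Both bounds are at most $\frac13Z^2+1$. As $S>3$, equation~\eqref{key} implies
\begin{equation}\label{upper}
 k<\tfrac23Z^2-\tfrac52 .
\end{equation}
This contradicts $k\ge2Z$ if $Z\le3$.

If $Z>3$, note that $dk/dZ=1+k/(2\Gamma)\ge1+k/3$ up to $s_*$, and that $k\ge3$ when $Z=\frac32$. Using $e^y\ge e^2y^2/4$ for $y\ge0$,
\[
 k+3\ge6e^{Z/3-1/2}\ge\tfrac16e^{3/2}Z^2>0.74\,Z^2 .
\]
For $Z>3$ this again contradicts~\eqref{upper}.

\paragraph{The bound on $E_I$.}
Fix $I$ and write $n=n_I$. We have
\[
 k=h+n-m_I,\qquad \dot n=\Gamma+\gamma_I,\qquad h\dot\gamma_I>1-(1-n/2)^2 .
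\]
For $n>0$ these give
\begin{equation}\label{Eeq}
 \dot E_I-E_I>n\Big(1-\frac\Gamma2\Big)-\Big(m_I-\frac n2\Big)\gamma_I .
\end{equation}
Suppose $E_I=0$ at $s_*$. Then $n>0$, $\gamma_I=n^2/(4h)$ and $\dot E_I\le0$. So \eqref{Eeq} yields a contradiction if we can show that, at $s_*$,
\begin{equation}\label{need}
 \Big(m_I-\frac n2\Big)\frac n{4h}\le1-\frac\Gamma2 .
\end{equation}
If $m_I\le\max(1,n/2)$ then the left side is at most $\frac18$, while the right side is at least $\frac14$. We may therefore assume that $m_I>\max(1,n/2)$ at $s_*$, and hence at all earlier times.

In this case $\Gamma<1$ up to and including $s_*$. To see this, consider a first time at which $\Gamma=1$. It is later than $s_1$ by~\eqref{early}. At that time $M_I>m_I-1>0$, so $I=3$. Also
\[
 \nu\equiv|M_1|+|M_2|=n-2+u_1+u_2\le n<2m_3 .
\]
Using $M_1M_2\le\nu^2/4$, $M_1M_2/\kappa\le\nu/2$ and $S-1>2m_3$, we see that the right side of~\eqref{key} exceeds
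\[
 2m_3+\tfrac14\nu(2M_3-\nu)\ge2m_3-\tfrac12\nu>0 .
\]
This is incompatible with $\Gamma=1$.

To prove~\eqref{need} it now suffices to show that $m_In\le2h$. For $n\le2$ this follows from $h=k-n+m_I\ge m_I$, since $k\ge Z>n$. For $n>2$, note that \eqref{conseq} gives $h\dot u_I\ge m_I\max(n,0)$ at all times up to $s_*$. Over this period $m_I/h$ decreases and $\dot n<2$. So at $s_*$
\[
 1>u_I\ge\frac{m_I}h\int_{-\infty}^{s_*}\max(n,0)\,ds\ge\frac{m_In^2}{4h},
\]
and $m_In<4h/n<2h$. This establishes~\eqref{need}, and hence \eqref{boot} holds for all $s$.

\paragraph{Completion of the argument.}
By~\eqref{boot} the trajectory exists for all $s$ and $\beta$ is bounded. Since $h\ge k/2$ and $\dot k\ge k>0$, it reaches the boundary.

Each $m_I$ eventually becomes negative, because $u_I$ increases while $m_I\ge0$. Once all three are negative, the right side of~\eqref{Eeq} is positive, so $e^{-s}E_I$ is positive and increasing. Its limit is $-b_I\lim(h/x)$. Therefore $b_I<0$, which proves (D).

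Now put $(\eta,\eps)=(\cos\vartheta,\sin\vartheta)$, and let $(\vartheta_-,0]$ be the largest interval of this form contained in $\cG$. We have $-\pi/2\le\vartheta_-<0$, because $\cG$ is open and lies in $\eta>0$. By (C) and (D), the trajectory at $\vartheta_-$ reaches the boundary. By continuity it has $1+\tr b\ge0$.

If this inequality were strict then (C) would place $\vartheta_-$ in the open set $\cG$, contrary to its definition. Hence $v^2\to0$ as $\vartheta\to\vartheta_-$. Since $v^2$ is continuous and equals $1$ at $\vartheta=0$, there is a black hole for every $v$ in $(0,1)$.

\subsection{Properties of the solutions}\label{sec:props}

Subsections \ref{sec:prolate} and \ref{sec:oblate} give a black hole for every $v>0$, and subsection~\ref{sec:hor} gives its $C^1$ extension. This proves statement (i) of the introduction.

Any black hole has $\eta>0$ by~\eqref{area}. If it has $\eps<0$ then (D) shows that $v<1$. If it has $\eps\ge0$ then it belongs to the family of subsection~\ref{sec:prolate}, in which each $v\ge1$ occurs once, with $v=1$ at $\eps=0$. This proves (ii). A black hole with $v\neq1$ has $\eps\ne0$, so (iii) follows from subsection~\ref{sec:hor}.

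The solutions are analytic outside the horizon. To display their asymptotics, rescale $x$ so that $h/x\to1$ and set $\phi'=\phi+2t/v^2$. Then
\begin{equation}\label{asym}
 ds^2\sim-\frac{dx^2}{4x^2}+x\left[\frac{dt^2}{v^2}-\frac14\left(\sigma_1^2+\sigma_2^2+v^2\sigma_3'^2\right)\right],
\end{equation}
with relative corrections of order $x^{-1}\ln^2x$. The supersymmetric Killing vector is $V=\partial_t+2v^{-2}\partial_{\phi'}$. Outgoing radial null geodesics from any point with $x>0$ reach this boundary, so $x=0$ is the event horizon.

The other fields behave as
\begin{equation}
 A^I\to dt+\tfrac12(b_J+b_K)\sigma_3,\qquad X^I=1+\Big(b_I-\tfrac13\tr b\Big)\frac{\ln x}x+O(x^{-1}),
\end{equation}
where $\tr b=v^2-1$ and each $b_I$ has the sign of $v-1$. Thus all three boundary magnetic fields are non-zero whenever the sphere is squashed. The traceless part of $b_I$ is the source for the scalars. For equal $\mu_I$ the trajectory is symmetric under permutations of the indices, so it solves the minimal theory and has $b_I=(v^2-1)/3$. All of the solutions can be oxidized to type IIB supergravity as in~\cite{cvetic}.

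The horizon area is
\begin{equation}
 {\cal A}=2\pi^2\sqrt{\alpha_3(1+\alpha_1)-\tfrac14\alpha_2^2}\,.
\end{equation}
The constants $c_I$ in~\eqref{cI} are the Page charges, up to normalization~\cite{cp}. The entropy and the Page charges are therefore independent of $v$, for every horizon allowed by~\eqref{mucond}.

The exponent $\lambda$ accounts for the restricted horizons of the earlier solutions. Near the horizon $x\propto\rho^2$, so the squashing mode behaves as $\rho^{2\lambda}$. Since $1<\lambda<2$, a Taylor series in $\rho$ can contain this mode only if $\lambda=3/2$. This is one condition on the $\mu_I$, in agreement with the number of parameters found in~\cite{cp,bp}. For $\mu_I=\mu$ we have
\begin{equation}
 \lambda^2=\frac{4(1+\mu)}{1+3\mu},
\end{equation}
and $\lambda=3/2$ gives $\mu=7/11$. This is exactly the horizon of~\cite{bknr}. Nothing in our construction singles out this value, so the minimal theory too has squashed black holes of every size.

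We expect uniqueness to hold for $v<1$ as well. Proving it would require monotonicity of $v$ for $\eps<0$, which our estimates do not give. It would also be interesting to include the modes of subsection~\ref{sec:hor} with exponents less than one. These are excluded by (B2), but may allow the three boundary magnetic fields to be prescribed independently.

\end{document}
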